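\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\eE}{\mathbb E}
\newcommand{\Ni}{N_{\mathrm i}}
\newcommand{\Ei}{E_{\mathrm i}}
\newcommand{\Pe}{P_{\emptyset}}
\newcommand{\Ee}{E_{\emptyset}}
\newcommand{\Esp}{E_{sp}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Converse Theorem \\ for Universal Erasure and List Decoding}
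\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver that does not know its channel can use an erasure option to keep undetected errors rare. The universal exponents of Csisz\'ar and K\"orner and of Moulin for this problem have been studied within a family of decision rules, or for random codes. We prove a matching converse over all codes and all erasure or list decoders.

Universality is understood to include channels with finite memory. We require that decoding succeed on every such channel whose mutual information exceeds $R+\Delta$, and that the undetected-error exponent be at least $\Delta$ on every memoryless channel. The best undetected-error exponent on a discrete memoryless channel with positive entries is then exactly $\Esp(R)+\Delta$, where $\Esp$ is the sphere-packing exponent. This holds at every rate, for all $\Delta$ below an explicit positive constant. In Moulin's regime the best erasure exponent is $\Esp(R+\Delta)$, and one decoder attains both. For the binary symmetric channel with crossover probability at least $0.06$, the result covers every rate below the capacity $C$ and every $\Delta\le C-R$.

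The proof constructs a finite-state channel that carries more information than a given memoryless channel, but leaves the competing codewords of every code equally likely.
\end{abstract}

\section{Introduction}

In ordinary decoding, random-coding exponents can be attained without knowledge of the channel law. The Maximum Mutual Information (MMI) decoder does this for discrete memoryless channels (DMCs) \cite{CK}, and other decoders do it for finite-state channels \cite{Ziv,LZ,FL}. Less is understood when the receiver may erase or return a list. There are then two competing exponents, one for undetected errors and one for erasures. Forney \cite{Forney} found the best decision rule for a given code and a known channel, and bounded its performance for random codes.

Csisz\'ar and K\"orner \cite{CK} added an erasure option to the MMI decoder, and Telatar and Gallager \cite{TG} refined their bounds. Merhav and Feder \cite{MF} asked what fraction of Forney's exponents is universally attainable. Moulin \cite{Moulin} embedded the Csisz\'ar--K\"orner rule in a family indexed by a weighting function and solved the Neyman--Pearson problem within that family. In his main regime the two exponents are
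\begin{equation}
 \Esp(R)+\Delta \qquad\text{and}\qquad \Esp(R+\Delta).
 \label{eq:pair}
\end{equation}
He pointed out that their optimality was established only relative to his family.

Later work has settled the behavior of random codes. The exact ensemble exponents are known \cite{SBM,WM}, and they are not always universally attainable \cite{HWM}. Universal erasure decoders for general channel families are given in \cite{EF}. None of these results rules out better performance by well-structured codes. The sphere-packing argument bounds the erasure exponent of any code, but we know of no published converse that matches the first exponent in (\ref{eq:pair}) for $\Delta>0$ on general DMCs. Such a converse must show that no code can keep its decoding regions farther from the other codewords than a random code does.

This paper proves such a converse. We ask the receiver to be universal over channels with finite memory, as in \cite{Ziv,LZ,FL}, and we measure its performance on DMCs. The wider requirement costs nothing in the exponents (\ref{eq:pair}). We show that under this requirement they cannot be improved by any code or decoder, on any DMC with positive entries, provided $\Delta$ is below an explicit constant $\kappa$. In particular, ignorance of the channel law has a strictly positive price on some channels, whatever code of the given composition is used.

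The problem is formulated in Sec.~\ref{sec:decoding}. The main results are stated in Sec.~\ref{sec:main}, and the converse is derived in Sec.~\ref{sec:mimic}. Sec.~\ref{sec:BSC} treats the Binary Symmetric Channel (BSC), and Sec.~\ref{sec:discussion} discusses what remains open. The longer proofs are in the appendices.

\subsection{Notation}

The alphabets $\calX,\calY$ are finite, logarithms are in base 2, and $|t|^+=\max(t,0)$. Throughout, $P$ is a fixed probability mass function (p.m.f.) with full support on $\calX$. For a DMC $V$ we write $V_x$ for the row $V(\cdot|x)$, $PV$ for the output p.m.f., $I(P,V)$ for the mutual information, $H(V|P)$ for the conditional output entropy, and $D(V\|W|P)$ for the conditional divergence. A matrix $T(y|x)$ is \emph{positive} if all its entries are positive. It need not be stochastic. We put $T^n(\by|\bx)=\prod_{t=1}^n T(y_t|x_t)$, and $V^n_{\bx}=V^n(\cdot|\bx)$. The empirical mutual information of two sequences is $I(\bx;\by)$, and $x^t=(x_1,\dots,x_t)$.

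We use the method of types \cite{CK} and the inequalities of Hoeffding, McDiarmid and Efron--Stein \cite{BLM}.

\section{Decoding with Erasure and List Options}
\label{sec:decoding}

\subsection{Known Channel}

A \emph{scheme} of rate $R>0$ specifies, for each blocklength $N$, codewords $\bx(1),\dots,\bx(M)\in\calX^N$ with $M=\lceil 2^{NR}\rceil$, and regions $\calD_1,\dots,\calD_M\subseteq\calY^N$. It has \emph{composition} $P$ if the codewords share a type that tends to $P$. The decoder lists every $m$ with $\by\in\calD_m$. On a channel $W$, the probability of missing the transmitted message and the expected number of incorrect messages listed are
\begin{equation}
 \Pe(W)=\frac1M\sum_m W^N(\calD_m^c|\bx(m)),\qquad
 \Ni(W)=\frac1M\sum_m\sum_{i\ne m}W^N(\calD_m|\bx(i)).
 \label{eq:errors}
\end{equation}
If the regions are disjoint, we have an erasure decoder. Then $\Ni$ is the undetected-error probability, and $\Pe$ is the probability of an erasure or an error. The incorrect-message and erasure exponents are
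\[
 \Ei(W)=\liminf_{N\to\infty}-\tfrac1N\log\Ni(W),\qquad
 \Ee(W)=\liminf_{N\to\infty}-\tfrac1N\log\Pe(W).
\]

The sphere-packing and modified random-coding exponents for composition $P$ are
\begin{align}
 \Esp(R,W)&=\min_{V:\,I(P,V)\le R}D(V\|W|P), \label{eq:Esp}\\
 E_{r,\lambda}(R,W)&=\min_V\big[D(V\|W|P)+\lambda|I(P,V)-R|^+\big].
\end{align}
The function $\Esp(\cdot,W)$ is convex and nonincreasing. Let $-\rho(R)$ be its right derivative. By convexity,
\begin{equation}
 E_{r,\lambda}(R,W)=\Esp(R,W)\qquad\text{whenever }\lambda\ge\rho(R).
 \label{eq:slope}
\end{equation}
For symmetric channels of capacity $C$, Forney \cite{Forney} attained the pair (\ref{eq:pair}) when $0\le\Delta\le C-R$ and
\begin{equation}
 \rho(R)\,\rho(R+\Delta)\le1 .
 \label{eq:regime}
\end{equation}
This condition holds at all rates above the critical rate, and at every rate when the erasure exponent is small.

\subsection{Universal Decoding}

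Given a score $u(\bx,\by)$, consider the rule that lists $m$ if
\begin{equation}
 u(\bx(m),\by)>R+\Delta+\lambda\max_{i\ne m}|u(\bx(i),\by)-R|^+ .
 \label{eq:rule}
\end{equation}
For $\Delta\ge0$ and $\lambda\ge1$ the regions are disjoint. With $u=I(\bx;\by)$ this is the Csisz\'ar--K\"orner rule. Moulin \cite{Moulin} replaced $\Delta+\lambda|t|^+$ by an arbitrary nondecreasing function of $t$. He showed that in the regime (\ref{eq:regime}) the optimal function yields (\ref{eq:pair}), and that (\ref{eq:rule}) with a suitable $\lambda$ does as well.

We now define the class of competitors for this rule. A \emph{block channel} of length $k$ is a stochastic matrix $V:\calX^k\to\calY^k$ that is causal, meaning that the law of $y^t$ depends only on $x^t$. It is used independently on consecutive blocks of $k$ letters, and the last block may be incomplete. We write $V^N$ for the resulting law and $I(P,V)=\frac1kI(P^k,V)$. A DMC is a block channel of length one. Every block channel is a finite-state channel, whose state is the history of the current block.

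\begin{definition}
Let $\Delta\ge0$. A scheme of rate $R$ and composition $P$ is \emph{$\Delta$-universal} if
\begin{description}
\item[(U1)] $\Pe(V)\to0$ for every block channel $V$ with $I(P,V)>R+\Delta$;
\item[(U2)] $\Ei(W)\ge\Delta$ for every DMC $W$.
\end{description}
\end{definition}

Thus the decoder must succeed whenever the channel has a margin of $\Delta$, and it must give protection $\Delta$ however bad the channel is. No rate of convergence or uniformity is required in (U1). The code and the decoder are otherwise arbitrary, and both may be tailored to the channel on which we evaluate them.

\section{Optimal Exponents}
\label{sec:main}

\subsection{Attainable Exponents}

The exponents of Csisz\'ar and K\"orner survive when letters are replaced by long blocks in the MMI score. This is a routine extension of \cite{CK} along the lines of \cite{Ziv}.

\begin{proposition}
\label{prop:ach}
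For every $R>0$, $\Delta\ge0$ and $\lambda\ge1$ there is a $\Delta$-universal scheme with disjoint regions such that, for every DMC $W$,
\[
 \Ei(W)\ge E_{r,\lambda}(R,W)+\Delta,\qquad \Ee(W)\ge E_{r,1/\lambda}(R+\Delta,W).
\]
\end{proposition}
\emph{Proof}: see Appendix~\ref{app:ach}.

\subsection{Converse}

Let $W$ be positive and $0<R<I(P,W)$. The minimum in (\ref{eq:Esp}) is attained by a unique channel $V_R$, because the divergence is strictly convex. We have $I(P,V_R)=R$, since otherwise a small move toward $W$ would lower the divergence. Also $V_R$ is positive. Indeed, mixing with the channel whose rows are uniform does not increase mutual information, and at a zero entry it would decrease the divergence with infinite slope.

Let $U$ be a positive DMC and $T$ a positive matrix. For a letter $x$ and a p.m.f. $\pi$ on $\calX$, let $(Y,X')$ have the joint p.m.f.
\begin{equation}
 U(y|x)\,\Gamma_\pi(x'|y),\qquad
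 \Gamma_\pi(x'|y)=\frac{\pi(x')T(y|x')}{\sum_a\pi(a)T(y|a)} .
 \label{eq:Gamma}
\end{equation}
Define
\begin{equation}
 \kappa(U,T)=\sum_xP(x)\min_\pi H(Y|X'),\qquad \kappa(U)=\kappa(U,U).
\end{equation}
This function is continuous in $(U,T)$. If $\theta=\min_{y,a,a'}T(y|a)/T(y|a')$, then $\Gamma_\pi(\cdot|y)\ge\theta\pi$. So $X'$ can be generated by ignoring $Y$ with probability $\theta$, and $H(Y|X')\ge\theta H(Y)$. Also $I(X';Y)\le\log|\calX|$. Therefore
\begin{equation}
 \kappa(U,T)\ \ge\ \max\big\{\theta H(U|P),\ H(U|P)-\log|\calX|\big\}\ >\ 0 .
 \label{eq:kappa-lb}
\end{equation}

\begin{theorem}
\label{thm:main}
Let $W$ be a positive DMC, $0<R<I(P,W)$, and $0\le\Delta<H(P)-R$. Every $\Delta$-universal scheme satisfies
\begin{equation}
 \Ee(W)\le\Esp(R+\Delta,W).
 \label{eq:conv-e}
\end{equation}
If $\Delta<\kappa(V_R)$, it also satisfies
\begin{equation}
 \Ei(W)\le\Esp(R,W)+\Delta .
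 \label{eq:conv-i}
\end{equation}
If $\Delta<\kappa(V_R,W)$, then (\ref{eq:conv-i}) follows from (U1) alone.
\end{theorem}

The bound (\ref{eq:conv-e}) is the classical sphere-packing argument; the new result is (\ref{eq:conv-i}). The proof, in Sec.~\ref{sec:mimic}, gives both bounds with $\limsup$ in place of $\liminf$. It applies unchanged when transmitter and receiver share a random codebook.

\begin{corollary}
\label{cor:opt}
Under the assumptions of Theorem~\ref{thm:main}, let $\Delta<\kappa(V_R)$.

(i) The largest value of $\Ei(W)$ over all $\Delta$-universal schemes is $\Esp(R,W)+\Delta$. For each $w>0$, one scheme attains it on all such channels with entries at least $w$.

(ii) If (\ref{eq:regime}) holds, one $\Delta$-universal erasure decoder attains both (\ref{eq:conv-e}) and (\ref{eq:conv-i}) with equality.
\end{corollary}
\emph{Proof.} Apply Prop.~\ref{prop:ach} and (\ref{eq:slope}). For (i), convexity gives $\rho(R)\le\Esp(0,W)/R\le\frac1R\log\frac1w$, so one large $\lambda$ serves all these channels. For (ii), take $\lambda=\max\{1,\rho(R)\}$. Since $\rho(R+\Delta)\le\rho(R)$, (\ref{eq:regime}) gives $1/\lambda\ge\rho(R+\Delta)$. \qed

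The useful margins for $W$ are $0\le\Delta\le I(P,W)-R$, since beyond that range $\Ee(W)=0$. By (\ref{eq:kappa-lb}), the condition $\Delta<\kappa(V_R)$ admits an interval of margins at every rate. It admits \emph{all} useful margins in each of the following cases.
\begin{itemize}
\item $R$ is close to $I(P,W)$. Then $V_R$ is close to $W$, and $\kappa(W)>0$.
\item $W$ is close to a fixed positive channel with identical rows. Then so is $V_R$, while $I(P,W)$ is close to zero.
\item $H(PV_R)>I(P,W)+\log|\calX|$, as for finely quantized outputs.
\end{itemize}

\subsection{The Price of Universality}

Theorem~\ref{thm:main} shows that channel knowledge can be strictly valuable, even when the universal receiver is given the best possible code of composition $P$.

\begin{corollary}
Let $W$ be positive, $0<R<I(P,W)<R+\kappa(V_R)$, and $PV_R\ne PW$. There is a scheme of rate $R$ and composition $P$ with $\Pe(W)\to0$ whose exponent $\Ei(W)$ exceeds that of every $\Delta$-universal scheme with $\Delta\le I(P,W)-R$.
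\end{corollary}
\emph{Proof.} We use a known-channel rule of the kind studied in \cite{TG}. List $m$ if the joint type of $(\bx(m),\by)$ is within $\eta$ of $P\times W$ and $I(\bx(i);\by)\le R+\eta$ for all $i\ne m$. For random constant-composition codes and small $\eta$, we have $\Pe(W)\to0$.

An incorrect message is listed only if the transmitted codeword has empirical mutual information at most $R+\eta$, the type of $\by$ is near $PW$, and an independent codeword is jointly typical with $\by$. So as $\eta\to0$, the exponent of $\Ni(W)$ is at least
\[
 \min_{V:\,I(P,V)\le R,\ PV=PW}D(V\|W|P)+I(P,W)-R-o(1).
\]
Markov's inequality gives a deterministic code with both properties. The minimum exceeds $\Esp(R,W)$ because the unique minimizer $V_R$ of (\ref{eq:Esp}) is excluded. Compare with (\ref{eq:conv-i}). \qed

\section{Channels that Mimic a DMC}
\label{sec:mimic}

The idea of the converse is as follows. On a DMC $U$ with mutual information just below $R$, every code has a wrong codeword that is as likely as the transmitted one. The decoder can erase such outputs, since (U1) does not apply to $U$. We replace $U$ by a block channel that produces only a fraction of about $2^{-N\Delta}$ of the typical outputs of $U$. It carries $\Delta$ more bits per letter, so the decoder must accept its outputs. The fraction is chosen so that the likely wrong codewords are still present, \emph{whatever the code}.

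\subsection{The Mimicking Channel}

For a positive matrix $T$ and a nonzero measure $\pi$ on $\calX^n$, put
\[
 f_\pi(\by)=\sum_{\bx'\in\calX^n}\pi(\bx')\,T^n(\by|\bx').
\]

\begin{proposition}
\label{prop:mimic}
Let $U$ be a positive DMC and $T$ a positive matrix. Let $0<d<\kappa(U,T)$ and $I(P,U)+d<H(P)$. For every $\epsilon>0$ there is a block channel $V$, of some length $k$, such that
\begin{equation}
 I(P,V)\ge I(P,U)+d-\epsilon, \label{eq:m1}
\end{equation}
and, for every $\bx\in\calX^k$ and every p.m.f. $\pi$ on $\calX^k$,
\begin{align}
 H(V_\bx)&\ge H(U^k_\bx)-k(d+\epsilon), \label{eq:m2}\\
 \eE_{V_\bx}\log f_\pi(\bY)&\ge\eE_{U^k_\bx}\log f_\pi(\bY)-k\epsilon . \label{eq:m3}
\end{align}
\end{proposition}
\emph{Proof}: see Appendices~\ref{app:sampling} and \ref{app:mimic}.

\medskip
Each row $V_\bx$ is essentially the empirical distribution of $2^{k(H(U|P)-d)}$ samples from $U^k_\bx$. There are too few samples to approximate $U^k_\bx$ in total variation. There are enough for (\ref{eq:m3}), because each $f_\pi$ can be approximated by a mixture of only about $2^{k(H(U|P)-\kappa(U,T))}$ terms. The sampling steps follow the soft-covering method \cite{Wyner,HV}, Ahlswede's elimination technique \cite{Ahlswede} and Maurey's empirical method \cite{Pisier}.

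\subsection{Competing Codewords}

For a given code, define the total weight of the competitors of message $m$ by
\[
 Z^T_m(\by)=\sum_{i\ne m}T^N(\by|\bx(i)).
\]
Below, $m$ is uniformly distributed, and $\eE_V$ denotes expectation when $\bx(m)$ is sent over $V$. The next lemma uses posterior sampling, the probabilistic form of Elias's argument (see \cite{AG}).

\begin{lemma}
\label{lem:twin}
Let $U$ be a positive DMC with $I(P,U)<R$, and let $T$ be a positive matrix. For codes of rate $R$ and composition $P$,
\[
 \frac1N\eE_U\log Z_m^T(\bY)\ge\sum_{x,y}P(x)U(y|x)\log T(y|x)-o(1).
\]
\end{lemma}
\emph{Proof.} Draw $m'$ from the posterior distribution of $m$ given $\bY$. Then $(m',\bY)$ has the same law as $(m,\bY)$. Put $Q=PU$ and fix $r\in(I(P,U),R)$. Regarding $m'$ as the output of a randomized decoder, we get
\[
 \Pr[m'=m]\le\Pr\left[\log\frac{U^N(\bY|\bx(m))}{Q^N(\bY)}>Nr\right]+\frac{2^{Nr}}M\to0 .
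\]
When $m'\ne m$ we have $Z^T_m(\bY)\ge T^N(\bY|\bx(m'))$. The logarithms of both sides are always $O(N)$. Hence $\eE_U\log Z_m^T(\bY)\ge\eE_U\log T^N(\bY|\bx(m))-o(N)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

{\bf Incorrect messages.} Since $\Delta<\kappa(V_R)$ and $\kappa$ is continuous, there is $\tau\in(0,1]$ with $\Delta<\kappa(V_R,V_R^{1-\tau}W^\tau)$, where powers and products are taken entrywise. For the last claim of the theorem, take $\tau=1$.

Let $U$ be the mixture of $V_R$, with weight $1-s$, and the channel with uniform rows, with weight $s>0$. Then $I(P,U)<R$, and $U\to V_R$ as $s\to0$. Put
\[
 T_\beta=U^{1-\beta}W^\beta,\qquad H=H(U|P),\qquad D=D(U\|W|P),
\]
\[
 d=R+\Delta-I(P,U)+2\epsilon,\qquad \gamma=R-I(P,U)+3\epsilon .
\]
For small $s$ and $\epsilon$, Prop.~\ref{prop:mimic} applies to $(U,T_\tau,d)$. Let $V$ be the channel it provides. By (\ref{eq:m1}), $I(P,V)>R+\Delta$. So by (U1), $\Pe(V)\to0$. The function
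\[
 \Phi(\beta)=\frac1N\eE_V\log Z_m^{T_\beta}(\bY),\qquad 0\le\beta\le1,
\]
is convex, being an average of logarithms of sums of exponentials in $\beta$.

\emph{Step 1: a lower bound on $\Phi(\tau)$.} Fix $m$. Under both $U$ and $V$, the output blocks of length $k$ are independent. Change the channel from $U$ to $V$ one block at a time, as in Lindeberg's replacement method. When the outputs in all other blocks are fixed, $Z_m^{T_\tau}$ is a constant multiple of $f_\pi$ in the remaining block, for some p.m.f. $\pi$. By (\ref{eq:m3}), each replacement lowers the expected logarithm by at most $k\epsilon$. The incomplete block changes it by $O(1)$. With Lemma~\ref{lem:twin}, this gives
\begin{equation}
 \Phi(\tau)\ge-H-\tau D-\epsilon-o(1).
 \label{eq:step1}
\end{equation}

\emph{Step 2: $\Phi$ bounds the number of incorrect messages.} Let $\beta\in\{0,1\}$, so that $T_\beta$ is the channel $U$ or $W$. Put
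\[
 \Xi=\log Z_m^{T_\beta}(\bY)-\log V^N(\bY|\bx(m)).
\]
By (\ref{eq:errors}),
\[
 \Ni(T_\beta)=\frac1M\sum_m\sum_{\by\in\calD_m}Z_m^{T_\beta}(\by)
 \ge\eE_V\big[\mathbf 1\{\bY\in\calD_m\}\,2^{\Xi}\big].
\]
Under $V$, the event $\{\bY\in\calD_m\}$ has probability tending to one. Also $|\Xi|=O(N)$ almost surely, because $V$ is fixed. Jensen's inequality, conditional on this event, gives $\log\Ni(T_\beta)\ge\eE_V\Xi-o(N)$. Summing (\ref{eq:m2}) over the blocks, we obtain
\[
 -\eE_V\log V^N(\bY|\bx(m))\ge N(H-d-\epsilon)-o(N)=N(H-\Delta-\gamma)-o(N).
\]
Hence
\begin{equation}
 \frac1N\log\Ni(T_\beta)\ge\Phi(\beta)+H-\Delta-\gamma-o(1),\qquad\beta\in\{0,1\}.
 \label{eq:step2}
\end{equation}

\emph{Step 3: extrapolation.} Apply (U2) to the channel $U$. With (\ref{eq:step2}) at $\beta=0$, it gives $\Phi(0)\le-H+\gamma+o(1)$. By convexity and (\ref{eq:step1}),
\[
 \Phi(1)\ge\frac{\Phi(\tau)}\tau-\Big(\frac1\tau-1\Big)\Phi(0)
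 \ge-H-D-\frac\epsilon\tau-\Big(\frac1\tau-1\Big)\gamma-o(1).
\]
If $\tau=1$, the bound on $\Phi(0)$ is not needed, and neither is (U2). Now (\ref{eq:step2}) at $\beta=1$ yields
\[
 \limsup_{N\to\infty}-\frac1N\log\Ni(W)\le D+\Delta+\frac{\gamma+\epsilon}\tau .
\]
Let $s,\epsilon\to0$ with $\tau$ fixed. Then $\gamma\to0$ and $D\to\Esp(R,W)$, which proves (\ref{eq:conv-i}).

\medskip\noindent
{\bf Erasures.} Let $U$ now be any positive DMC with $I(P,U)<R+\Delta$, and put $Q=PU$. Applying (U2) to the channel whose rows all equal $Q$ gives
\[
 \frac1M\sum_mQ^N(\calD_m)\le2^{-N(R+\Delta-o(1))}.
\]
Under $U$, the normalized log-likelihood ratio of $U^N_{\bx(m)}$ to $Q^N$ tends to $I(P,U)$ in probability. Therefore $\Pe(U)\to1$. The normalized log-likelihood ratio of $U^N_{\bx(m)}$ to $W^N_{\bx(m)}$ tends to $D(U\|W|P)$. Therefore $\Pe(W)\ge2^{-N(D(U\|W|P)+o(1))}$. Every channel feasible in (\ref{eq:Esp}) at rate $R+\Delta$ is a limit of such channels $U$, by mixing as above. This proves (\ref{eq:conv-e}). \qed

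\section{Binary Symmetric Channel}
\label{sec:BSC}

For the BSC, the theorem needs no assumption on the composition of the code, and universality is needed only over additive noise. Let $h_2$ be the binary entropy function. The BSC with crossover probability $p\in(0,\frac12)$ has capacity $C=1-h_2(p)$. Define $\delta_R\le\frac12$ by $h_2(\delta_R)=1-R$. For uniform $P$ and $R<C$, the channel $V_R$ is the BSC with crossover probability $\delta_R$, and $\Esp(R)$ is the binary divergence $D(\delta_R\|p)$.

Call a binary scheme of rate $R$ \emph{additively $\Delta$-universal} if
\begin{itemize}
\item $\Pe\to0$ whenever the noise is added modulo 2, is independent of the input, is i.i.d. across blocks of some fixed length, and has entropy below $1-R-\Delta$ per letter;
\item $\Ei\ge\Delta$ on every BSC with crossover probability in $(0,\frac12]$.
\end{itemize}

\begin{theorem}
\label{thm:BSC}
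Let $0<R<C$ and
\begin{equation}
 0\le\Delta<4\delta_R(1-\delta_R)(1-R).
 \label{eq:BSC-range}
\end{equation}
Over all additively $\Delta$-universal schemes, the largest incorrect-message exponent on the BSC is $\Esp(R)+\Delta$. The erasure exponent is at most $\Esp(R+\Delta)$, and both values are attained together when (\ref{eq:regime}) holds. If $p\ge0.06$, then (\ref{eq:BSC-range}) holds for all $0<R<C$ and all $0\le\Delta\le C-R$.
\end{theorem}
\emph{Proof.} Achievability is Prop.~\ref{prop:ach} with uniform $P$.

{\bf Converse.} In the proof of Theorem~\ref{thm:main}, take $U$ to be a BSC and $Q$ uniform. The composition entered only through averages of row entropies, log-metrics and log-likelihood ratios. These are now the same for both input letters.

In place of Prop.~\ref{prop:mimic}, draw $K=\lceil2^{k(H(U|P)-d)}\rceil$ noise blocks independently from $U^k_{\mathbf 0}$, and let $V$ add one of them, chosen uniformly. The noise entropy is at most $\log K$, which gives (\ref{eq:m1}). With probability tending to one, Lemma~\ref{lem:sampling} and Lemma~\ref{lem:entropy} give (\ref{eq:m3}) and (\ref{eq:m2}) at $\bx=\mathbf 0$. They follow for all $\bx$ by translation, since $T_\tau$ is symmetric. Thus the converse holds for $\Delta<\kappa(V_R)$.

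{\bf Evaluation of $\kappa$.} Write $\delta=\delta_R$ and take $T=V_R$ in (\ref{eq:Gamma}). Let $\Gamma_0,\Gamma_1$ be the rows of $\Gamma_\pi$, and let $q=(\pi V_R)(1)$. Their Bhattacharyya coefficient satisfies
\[
 B=\sum_{x'}\sqrt{\Gamma_0(x')\Gamma_1(x')}=\sqrt{\frac{\delta(1-\delta)}{q(1-q)}}\ge2\sqrt{\delta(1-\delta)} .
\]
Let $G(s)=H(Y|X')$ when $Y$ is Bernoulli($s$). Differentiation and the Cauchy--Schwarz inequality give
\[
 G''(s)=h_2''(s)\sum_{x'}\frac{\Gamma_0(x')\Gamma_1(x')}{(1-s)\Gamma_0(x')+s\Gamma_1(x')}\le B^2h_2''(s),
\]
where the sum is over the support of $\pi$. So $G-B^2h_2$ is concave and vanishes at $0$ and $1$. Hence $G\ge B^2h_2$, a known contraction bound \cite{PW}. It follows that $\kappa(V_R)\ge4\delta(1-\delta)h_2(\delta)$, which is the right side of (\ref{eq:BSC-range}).

{\bf The full range.} Since $C-R=h_2(\delta)-h_2(p)$, all $\Delta\le C-R$ satisfy (\ref{eq:BSC-range}) if and only if
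\begin{equation}
 (1-2\delta)^2h_2(\delta)<h_2(p).
 \label{eq:full}
\end{equation}
Put $v=4\delta(1-\delta)$ and $a=1/\ln4$. Tops{\o}e's inequality \cite{Topsoe} states that $h_2(\delta)\le v^a$. The left side of (\ref{eq:full}) is therefore at most
\[
 (1-v)v^a\le\frac{a^a}{(1+a)^{1+a}}<0.311,
\]
whereas $h_2(0.06)>0.327$. \qed

As $\Delta\uparrow C-R$, the optimal exponent tends to
\[
 \Esp(R)+C-R=(\delta_R-p)\log\frac{1-p}p ,
\]
which is Forney's decision-feedback exponent. For $p\ge0.06$, it is thus the exact limit of universal decoding with vanishing erasure probability \emph{at every rate below capacity}. For smaller $p$, (\ref{eq:full}) still holds for rates near $0$ and near $C$. In the numerical example of \cite{Moulin}, $p=R=0.1$. There $C-R\approx0.43$, while (\ref{eq:BSC-range}) allows all $\Delta\le0.77$.

\section{Discussion}
\label{sec:discussion}

The exponents (\ref{eq:pair}) were obtained from a particular ensemble and a particular family of decision rules. Theorem~\ref{thm:main} shows that they are limits of universal decoding itself. In the stated range, a scheme that improves on either of them, at a single positive DMC, must violate (U1) or (U2). Expurgation, algebraic structure and variable-size lists do not help.

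The proof uses no information about the distance distribution of the code. As seen from one block of $k$ letters, the rest of the code is only a p.m.f. $\pi$ on $\calX^k$, and the mimicking channel handles all such p.m.f.'s at once. This is why an exact answer is possible at low rates, where the ordinary reliability function is unknown.

The result has the following limits.
\begin{itemize}
\item Channels with memory are essential to the proof. We do not determine the optimal exponents when (U1) is required only of DMCs, or when the channel is known.
\item We assume that $W$ is positive and that $0\le\Delta<\kappa(V_R)$. We do not know whether the upper limit on $\Delta$ can be removed. Negative margins, which correspond to long lists, are not treated.
\item When (\ref{eq:regime}) fails, the largest incorrect-message exponent is still given by Corollary~\ref{cor:opt}(i), but the best erasure exponent that can accompany it remains open.
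\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:ach}}
\label{app:ach}

Let $\ell=j_N!$, where $j_N\to\infty$ so slowly that $(|\calX||\calY|)^\ell\log N=o(N)$. Every fixed $k$ divides $\ell$ for large $N$. Let $H_\ell(\bx|\by)$ be the conditional entropy of the joint type of the complete $\ell$-blocks of $(\bx,\by)$. Use the rule (\ref{eq:rule}) with
\[
 u(\bx,\by)=H(P)-\tfrac1\ell H_\ell(\bx|\by).
\]
Partition the pairs $(\bx,\by)$ into \emph{classes}, according to this joint type and the values of the leftover letters. There are $A_N=2^{o(N)}$ classes.

Draw the codewords independently and uniformly from a type class whose type tends to $P$. For fixed $\by$, a class contains at most $2^{NH_\ell/\ell}$ sequences $\bx$. So an independent codeword $\bX'$ satisfies, uniformly in $t$ and $\by$,
\begin{equation}
 \Pr[u(\bX',\by)\ge t]\le2^{-N(t-o(1))}.
 \label{eq:tail}
\end{equation}
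Condition on the transmitted codeword and the output, and let $u$ be their score. By (\ref{eq:tail}) and the union bound, the expected number of incorrect messages listed and the probability of a miss are respectively at most
\begin{equation}
 2^{-N(\Delta+\lambda|u-R|^+-o(1))}\qquad\text{and}\qquad2^{-N(|u-R-\Delta|^+/\lambda-o(1))}.
 \label{eq:cond}
\end{equation}
Both bounds are nonincreasing in $u$. By subadditivity and concavity of conditional entropy, for each fixed $k$,
\begin{equation}
 u(\bx,\by)\ge H(P)-\tfrac1kH_k(\bx|\by)-o(1),
 \label{eq:sub}
\end{equation}
uniformly in $(\bx,\by)$.

For a DMC, take $k=1$, so that $u\ge I(\bx;\by)-o(1)$. Averaging (\ref{eq:cond}) over conditional types gives the stated exponents for the ensemble, and in particular (U2).

Next let $V$ be a block channel of length $k$ with $I(P,V)>R+\Delta+2\eta$. The law of a codeword is at most $2^{o(N)}P^N$. So the joint $k$-block type lies in any given neighborhood of $P^k\times V$, except with exponentially small probability. By (\ref{eq:sub}), $u>R+\Delta+\eta$ except with exponentially small probability. By (\ref{eq:cond}), the ensemble average of $\Pe(V)$ decays exponentially.

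It remains to fix one code. For each class $\calK$, count the pairs $(m,\by)$ with $(\bx(m),\by)\in\calK$ and $\by\notin\calD_m$. Count also the triples $(m,i,\by)$ with $(\bx(m),\by)\in\calK$, $i\ne m$ and $\by\in\calD_i$. By Markov's inequality, some code makes each of these $2A_N$ counts at most $3A_N$ times its mean. If $k$ divides $\ell$, the law of any block channel of length $k$ is constant on each class. Hence for this code $\Pe$ and $\Ni$ are at most $3A_N$ times their ensemble averages, for all those channels simultaneously. \qed

\section{Two Sampling Lemmas}
\label{app:sampling}

Fix a positive DMC $U$ and a positive matrix $T$, and let $b\ge1$ bound $|\log T(y|x)|$. For the joint p.m.f. (\ref{eq:Gamma}), put $\iota(x)=\max_\pi I(X';Y)$. Then
\begin{equation}
 \sum_xP(x)\,\iota(x)=H(U|P)-\kappa(U,T).
 \label{eq:iota}
\end{equation}
In this appendix, $n\le k$, $\bx\in\calX^n$, $\mu=U^n_\bx$ and $J=\sum_{t\le n}\iota(x_t)$. We write $\hat\mu$ for the empirical distribution of $K$ independent samples from $\mu$. All estimates are uniform in $n$ and $\bx$.

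\begin{lemma}
\label{lem:sampling}
Given $\eta,\epsilon>0$, there is $c>0$ such that the following holds for all large $k$. If $\log K\ge J+\eta k$, then with probability at least $1-e^{-cK}$,
\[
 \eE_{\hat\mu}\log f_\pi\ge\eE_\mu\log f_\pi-\epsilon k\qquad\text{for all p.m.f.'s $\pi$ on $\calX^n$.}
\]
\end{lemma}
\emph{Proof.} For any nonzero measure $\nu$, changing one letter of $\by$ changes $\log f_\nu(\by)$ by at most $2b$. So $\log f_\nu$ has range at most $2bk$. By the Efron--Stein inequality, it has variance $O(k)$ under the product measure $\mu$.

\emph{Step 1: sparse mixtures.} Let $L=\lceil2^{J+\eta k/2}\rceil$. Let $\calG$ be the set of measures on $\calX^n$ that are sums of $L$ point masses, with weights $2^{a}$ for integers $|a|\le2bk+1$. Then $|\calG|\le2^{O(kL)}$. By Hoeffding's inequality, each $\nu\in\calG$ satisfies
\begin{equation}
 \eE_{\hat\mu}\log f_\nu\ge\eE_\mu\log f_\nu-\epsilon k/2,
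 \label{eq:net}
\end{equation}
except with probability $\exp(-K\epsilon^2/8b^2)$. Since $K/L\ge2^{\eta k/2-1}$, (\ref{eq:net}) holds for all $\nu\in\calG$ with probability at least $1-e^{-cK}$. Fix such a sample, and then fix any $\pi$.

\emph{Step 2: an information bound.} Let $\bY\sim\mu$, and draw $\bX'$ from
\[
 \Gamma(\bx'|\by)=\pi(\bx')T^n(\by|\bx')/f_\pi(\by).
\]
We claim that $I(\bX';\bY)\le J$. Write $\bY_{-t}$ for $\bY$ with letter $t$ removed. The letters of $\bY$ are independent, so
\[
 I(\bX';\bY)=\sum_tI(\bX',Y^{t-1};Y_t)\le\sum_tI(\bX',\bY_{-t};Y_t)=\sum_tI(\bX';Y_t|\bY_{-t}).
\]
Given $\bY_{-t}=\by_{-t}$, let $\nu$ be the p.m.f. proportional to $\pi(\bx')\prod_{s\ne t}T(y_s|x'_s)$, and let $\nu_t$ be its $t$-th marginal. The conditional law of $(Y_t,\bX')$ is
\[
 U(y_t|x_t)\,\Gamma_{\nu_t}(x'_t|y_t)\,\nu(\bx'|x'_t).
\]
Thus $Y_t\to X'_t\to\bX'$ is a Markov chain, and $(Y_t,X'_t)$ has the form (\ref{eq:Gamma}). The $t$-th term is therefore at most $\iota(x_t)$, which proves the claim.

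\emph{Step 3: a sparse approximation of $f_\pi$.} Let $\sigma$ be the law of $\bX'$. On its support, define
\[
 w(\bx')=\frac{\pi(\bx')}{\sigma(\bx')},\qquad
 r(\bx',\by)=\frac{\Gamma(\bx'|\by)}{\sigma(\bx')}=\frac{w(\bx')T^n(\by|\bx')}{f_\pi(\by)} .
\]
Since $1/w(\bx')=\eE_\mu[T^n(\bY|\bx')/f_\pi(\bY)]$, we have $|\log w|\le2bk$ and $|\log r|\le4bk$. By Step~2, $\eE\log r(\bX',\bY)\le J\le k\log|\calX|$. Markov's inequality, applied to $\log r+4bk$, gives
\[
 \Pr[\log r(\bX',\bY)\le J+\eta k/4]\ge\alpha,
\]
where $\alpha>0$ depends only on $\eta$, $b$ and $|\calX|$. Let $A(\by)$ be the conditional probability of this event given $\bY=\by$. Then $\mu\{A\ge\alpha/2\}\ge\alpha/2$.

Draw $\bX'_1,\dots,\bX'_L$ independently from $\sigma$, and put
\[
 g(\by)=\frac1L\sum_{l=1}^Lw(\bX'_l)\,T^n(\by|\bX'_l),\qquad\text{so that}\qquad
 \frac{g(\by)}{f_\pi(\by)}=\frac1L\sum_{l=1}^Lr(\bX'_l,\by).
\]
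For each $\by$, this ratio has mean one. If we delete the terms with $\log r>J+\eta k/4$, what remains has mean $A(\by)$ and variance at most $2^{J+\eta k/4}/L\le2^{-\eta k/4}$. By Chebyshev's inequality, $g(\by)/f_\pi(\by)\ge\alpha/4$ with probability $1-o(1)$, uniformly over all $\by$ with $A(\by)\ge\alpha/2$. By Markov's inequality, the first of the events
\begin{equation}
 \mu\{g/f_\pi\ge\alpha/4\}\ge\alpha/4,\qquad\eE_{\hat\mu}[g/f_\pi]\le2
 \label{eq:draw}
\end{equation}
has probability $1-o(1)$, and the second has probability at least $\frac12$. Fix a draw for which both hold.

\emph{Step 4: conclusion.} The function $\log(g/f_\pi)$ has variance $O(k)$ under $\mu$. So the first part of (\ref{eq:draw}) and Chebyshev's inequality give $\eE_\mu\log(g/f_\pi)\ge-O(\sqrt k)$. The second part and Jensen's inequality give $\eE_{\hat\mu}\log(g/f_\pi)\le1$. Rounding the weights $w(\bX'_l)$ up to powers of two gives $\nu\in\calG$ with $Lg\le f_\nu\le2Lg$. By (\ref{eq:net}),
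\[
 \eE_{\hat\mu}\log f_\pi\ge\eE_{\hat\mu}\log g-1
 \ge\eE_\mu\log g-\frac{\epsilon k}2-2
 \ge\eE_\mu\log f_\pi-\frac{\epsilon k}2-O(\sqrt k).
\]
The constants do not depend on $\pi$, so the lemma follows. \qed

\begin{lemma}
\label{lem:entropy}
Given $h,\epsilon>0$, let $K=\lceil2^{kh}\rceil$. There is $c>0$ such that, for all large $k$, with probability at least $1-e^{-cK}$,
\[
 H(\hat\mu)\ge\min\{H(\mu),kh\}-\epsilon k .
\]
\end{lemma}
\emph{Proof.} Let $\bY_1$ be the first sample. Given $\bY_1$, the mean of $\hat\mu(\bY_1)$ is at most $1/K+\mu(\bY_1)$. By Jensen's inequality,
\[
 \eE H(\hat\mu)=-\eE\log\hat\mu(\bY_1)\ge\eE\min\{-\log\mu(\bY_1),\log K\}-1
 \ge\min\{H(\mu),kh\}-O(\sqrt k).
\]
The last step holds because $\log\mu(\bY_1)$ has variance $O(k)$. Changing one sample changes $H(\hat\mu)$ by at most $2\log(eK)/K=O(k/K)$. McDiarmid's inequality completes the proof. \qed

\section{Proof of Proposition~\ref{prop:mimic}}
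\label{app:mimic}

Put $Q=PU$, $H=H(U|P)$, $h=H-d$ and $\bar\iota=\sum_xP(x)\iota(x)$. By (\ref{eq:iota}) and the assumptions on $d$,
\begin{equation}
 h>\bar\iota\ge0,\qquad h>H(Q)-H(P).
 \label{eq:h}
\end{equation}
Choose $\eta\in(0,\epsilon/2)$ with $\bar\iota+2\eta\le h$, and let $K=\lceil2^{kh}\rceil$.

{\bf Construction.} For every $\omega\in\{1,\dots,K\}$ and every string $x^t$ with $1\le t\le k$, draw a letter $G_\omega(x^t)$ from $U(\cdot|x_t)$, all independently. These letters form a table, which is then held fixed. For $\bx\in\calX^k$, let $n(\bx)$ be the largest $n\le k$ such that
\begin{equation}
 \sum_{t\le n}\iota(x_t)\le k(\bar\iota+\eta),\qquad\sum_{t\le n}H(U_{x_t})\le k(H+\eta).
 \label{eq:stop}
\end{equation}
At the start of each block, the channel $V$ chooses $\omega$ uniformly. It outputs $y_t=G_\omega(x^t)$ for $t\le n(\bx)$, and draws $y_t$ afresh from $U(\cdot|x_t)$ for $t>n(\bx)$. The sums in (\ref{eq:stop}) have nonnegative terms, so $x^t$ determines whether $t\le n(\bx)$. Hence $V$ is causal.

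{\bf Properties (\ref{eq:m2}) and (\ref{eq:m3}).} Fix $\bx$ and let $n=n(\bx)$. Then $V_\bx$ is the product of two measures. On the first $n$ letters it is the empirical distribution $\hat\mu$ of $K$ independent samples from $\mu=U^n_{x^n}$. On the remaining letters it agrees with $U^k_\bx$.

By (\ref{eq:stop}), Lemma~\ref{lem:sampling} applies to the first $n$ letters. When the remaining outputs are fixed, $f_\pi$ is a constant multiple of $f_{\pi'}$ for some p.m.f. $\pi'$ on $\calX^n$. This gives (\ref{eq:m3}).

By (\ref{eq:stop}) again, $H(\mu)-kh\le k(d+\eta)$. So Lemma~\ref{lem:entropy}, with $\epsilon/2$ in place of $\epsilon$, gives (\ref{eq:m2}).

The failure probabilities are doubly exponentially small in $k$. Hence both properties hold for all $\bx\in\calX^k$ with probability tending to one.

{\bf Property (\ref{eq:m1}).} Let $V^\circ$ be the channel that outputs $G_\omega(x^t)$ for all $t\le k$, and let $\bX\sim P^k$. By the law of large numbers, $n(\bX)=k$ with probability $1-o(1)$, and on this event the rows of $V$ and $V^\circ$ agree. Conditioning on the indicator of the event shows that, for every table,
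\[
 I(P^k,V)\ge I(P^k,V^\circ)-o(k).
\]
Let $q$ be the output law of $V^\circ$. Each row of $V^\circ$ has at most $K$ atoms, so
\[
 I(P^k,V^\circ)\ge H(q)-\log K .
\]

We now average $H(q)$ over tables. Let $\bY$ be the output produced by $(\omega,\bX)$. With the table random, the pairs $(X_t,Y_t)$ are i.i.d. with law $P\times U$. The value $q(\bY)$ is the total weight of the pairs $(\omega',\bx')$ that produce $\bY$. Condition on $(\omega,\bX,\bY)$.
\begin{itemize}
\item The pairs with $\omega'\ne\omega$ use independent table entries. Their mean total weight is at most $Q^k(\bY)$.
\item Consider the pairs with $\omega'=\omega$ for which the longest common prefix of $\bx'$ and $\bX$ has length $t$. They use independent entries after time $t$. Their mean total weight is at most $K^{-1}\prod_{s\le t}P(X_s)\prod_{s>t}Q(Y_s)$.
\end{itemize}
By Jensen's inequality,
\[
 \eE H(q)=-\eE\log q(\bY)\ge kH(Q)-\eE\log\Big(1+\frac1K\sum_{t=0}^k2^{S_t}\Big),
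 \qquad S_t=\sum_{s\le t}\log\frac{P(X_s)}{Q(Y_s)} .
\]
The random walk $S_t$ has bounded steps and drift $H(Q)-H(P)$. By (\ref{eq:h}), $\eE S_t\le\log K$ for all $t\le k$. Doob's maximal inequality gives $\eE\max_t|S_t-\eE S_t|=O(\sqrt k)$. Hence $\eE H(q)\ge kH(Q)-O(\sqrt k)$.

Since $H(q)\le k\log|\calY|$, the event $H(q)\ge k(H(Q)-\epsilon/2)$ has probability bounded away from zero. On this event, for large $k$,
\[
 I(P,V)\ge H(Q)-h-\epsilon=I(P,U)+d-\epsilon .
\]
For large $k$, some table therefore satisfies (\ref{eq:m1}), (\ref{eq:m2}) and (\ref{eq:m3}) together. \qed

\begin{thebibliography}{99}

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, Academic Press, 1981.

\bibitem{Ziv} J.~Ziv, ``Universal Decoding for Finite-State Channels,'' \emph{IEEE Trans. Information Theory}, Vol.~31, No.~4, 1985.

\bibitem{LZ} A.~Lapidoth and J.~Ziv, ``On the Universality of the LZ-Based Decoding Algorithm,'' \emph{IEEE Trans. Information Theory}, Vol.~44, No.~5, 1998.

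\bibitem{FL} M.~Feder and A.~Lapidoth, ``Universal Decoding for Channels with Memory,'' \emph{IEEE Trans. Information Theory}, Vol.~44, No.~5, 1998.

\bibitem{Forney} G.~D.~Forney, Jr., ``Exponential Error Bounds for Erasure, List, and Decision Feedback Schemes,'' \emph{IEEE Trans. Information Theory}, Vol.~14, No.~2, 1968.

\bibitem{TG} I.~E.~Telatar and R.~G.~Gallager, ``New Exponential Upper Bounds to Error and Erasure Probabilities,'' \emph{Proc. ISIT}, p.~379, 1994.

\bibitem{MF} N.~Merhav and M.~Feder, ``Minimax Universal Decoding with an Erasure Option,'' \emph{IEEE Trans. Information Theory}, Vol.~53, No.~5, 2007.

\bibitem{Moulin} P.~Moulin, ``A Neyman--Pearson Approach to Universal Erasure and List Decoding,'' arXiv:0801.4544, 2008.

\bibitem{SBM} A.~Somekh-Baruch and N.~Merhav, ``Exact Random Coding Exponents for Erasure Decoding,'' \emph{IEEE Trans. Information Theory}, Vol.~57, No.~10, 2011.

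\bibitem{WM} N.~Weinberger and N.~Merhav, ``Simplified Erasure/List Decoding,'' \emph{IEEE Trans. Information Theory}, Vol.~63, No.~7, 2017.

\bibitem{HWM} W.~Huleihel, N.~Weinberger and N.~Merhav, ``Erasure/List Random Coding Error Exponents Are Not Universally Achievable,'' \emph{IEEE Trans. Information Theory}, Vol.~62, No.~10, 2016.

\bibitem{EF} N.~Elkayam and M.~Feder, ``Universal Decoding via the Pairwise Error Probability,'' arXiv:2609.27887, 2026.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Wyner} A.~D.~Wyner, ``The Common Information of Two Dependent Random Variables,'' \emph{IEEE Trans. Information Theory}, Vol.~21, No.~2, 1975.

\bibitem{HV} T.~S.~Han and S.~Verd\'u, ``Approximation Theory of Output Statistics,'' \emph{IEEE Trans. Information Theory}, Vol.~39, No.~3, 1993.

\bibitem{Ahlswede} R.~Ahlswede, ``Elimination of Correlation in Random Codes for Arbitrarily Varying Channels,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, Vol.~44, 1978.

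\bibitem{Pisier} G.~Pisier, ``Remarques sur un r\'esultat non publi\'e de B.~Maurey,'' \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--81.

\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``Binary Code Rate Bounds via Classical--Quantum Channels,'' arXiv:2608.09347, 2026.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu, ``Strong Data-Processing Inequalities for Channels and Bayesian Networks,'' in \emph{Convexity and Concentration}, Springer, 2017.

\bibitem{Topsoe} F.~Tops{\o}e, ``Bounds for Entropy and Divergence for Distributions over a Two-Element Set,'' \emph{J. Inequalities in Pure and Applied Mathematics}, Vol.~2, No.~2, 2001.

\end{thebibliography}
\end{document}
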